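\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tw}{\mathbf{tw}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\dist}{\mathsf{dist}}

\title{The Optimal Exponent for Hitting Subgraphs\\ in Graphs with Small Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a finite set of graphs. \textsc{Weighted $\F$-Hitting} asks for a cheapest set of at most $k$ vertices that meets every subgraph of an input graph isomorphic to a member of $\F$. We study it on graphs in which every induced subgraph $H$ has a balanced separator of size $O(\omega(H)^\mu|V(H)|^\rho)$, where $\rho<1$. Lokshtanov, Panolan, Saurabh, Xue, and Zehavi solved the problem on these graphs in $2^{O(k^c)}\cdot n+O(m)$ time, for some $c<1$ that depends on $\F$ and on the class.

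We give a deterministic algorithm with running time $2^{\tO(k^\rho)}+k^{O(1)}\cdot n+O(m)$. The exponent $\rho$ depends on neither $\F$ nor $\mu$, and it is optimal unless 3-SAT can be solved in $2^{O(s^c)}$ time on formulas of size $s$ for some $c<1$. In particular, the dependence on $k$ is $2^{\tO(\sqrt{k})}$ for every $\F$ on minor-free graphs, disk graphs, and pseudo-disk graphs. We also settle the induced version of the problem. It admits the same running time when $\mu+\rho<1$, which covers all classes of polynomial expansion. When $\mu+\rho\geq 1$, it can be as hard as \textsc{Vertex Cover} on general graphs.
\end{abstract}

\section{Introduction}

\textsc{Vertex Cover}, \textsc{Triangle Hitting}, \textsc{Path Transversal}, and \textsc{Component Order Connectivity} all ask us to destroy every occurrence of finitely many fixed patterns by deleting few vertices. For a finite set $\F$ of graphs, their common generalization is the following.

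\begin{tcolorbox}[colback=gray!5!white,colframe=gray!75!black]
\textsc{Weighted $\F$-Hitting} \hfill \textbf{Parameter:} $k$\\
\textbf{Input:} A graph $G$ with $n$ vertices and $m$ edges, weights $w:V(G)\to\mathbb{R}_{\geq 0}$, and $k\in\mathbb{N}$.\\
\textbf{Goal:} Among the sets $S\subseteq V(G)$ with $|S|\leq k$ for which no subgraph of $G-S$ is isomorphic to a member of $\F$, find one of least weight, or report that there is none.
\end{tcolorbox}

\noindent
In \textsc{Weighted Induced $\F$-Hitting}, only induced subgraphs are forbidden.

Following Lokshtanov, Panolan, Saurabh, Xue, and Zehavi~\cite{LPSXZ}, let $\G(\eta,\mu,\rho)$ be the class of graphs in which every induced subgraph $H$ has a set of at most $\eta\cdot\omega(H)^\mu\cdot|V(H)|^\rho$ vertices whose removal leaves components with at most $|V(H)|/2$ vertices each. Here $\omega$ is the clique number. For $\rho<1$, these classes include all classes of polynomial expansion and many classes of geometric intersection graphs. The main theorem of~\cite{LPSXZ} solves \textsc{Weighted $\F$-Hitting} on $\G(\eta,\mu,\rho)$ in $2^{O(k^c)}\cdot n+O(m)$ time, where $c<1$ depends on $\F$ and the class. The constant $c$ is close to $1$. The authors of~\cite{LPSXZ} ask for a better running time, and also whether the induced problem has a subexponential algorithm.

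\paragraph{Difficulty of reaching the exponent $\rho$.}
The natural target is $c=\rho$, which one would expect if the instance had $O(k)$ vertices and no large cliques. The algorithm of~\cite{LPSXZ} moves towards that situation by branching on large cliques and large sunflowers. Branching with threshold $\delta$ costs roughly $k/\delta$ in the exponent, and it leaves instances of treewidth $\delta^{O(1)}k^\rho$, where the power of $\delta$ grows with $\F$. Thus both kinds of branching lose a power of $k$. Using separators directly is also problematic. The kernel has size $k^{O(1)}$ with a degree depending on $\F$, and on general graphs the known algorithms parameterized by treewidth $t$ take $2^{t^{f(\F)}}n$ time~\cite{CMPP}.

\paragraph{Other related work.}
Better exponents are known for particular patterns and classes. Bidimensionality gives $2^{O(\sqrt{k})}n^{O(1)}$ time for problems such as \textsc{Vertex Cover} on minor-free graphs~\cite{DFHT}. For \textsc{Triangle Hitting}, An, Cho, and Oh~\cite{ACO} obtained the exponent $4/5$ on disk graphs, and Berthe et al.~\cite{BBGR1} obtained $3/4$ on pseudo-disk graphs. Berthe et al.~\cite{BBGR2} also gave subexponential algorithms for hitting $K_r$ and asked for the best exponent. Recently, Lokshtanov et al.~\cite{LPSXZ2} obtained the exponent $2/3$ on induced-minor-free graphs for deletion to MSO-definable classes of bounded treewidth. This applies to unweighted \textsc{$\F$-Hitting} when the $\F$-free graphs have bounded treewidth. On general graphs, the recently announced refutations of the ETH yield algorithms that improve on $2^{O(k)}$ by a polylogarithmic factor in the exponent~\cite{KPSXZ}.

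\subsection{Our result}

The notation $\tO$ hides polylogarithmic factors, and running times are stated for $k\geq2$. Hidden constants may depend on $\F,\eta,\mu,\rho$. Weights are added and compared at unit cost.

\begin{theorem}\label{thm-main}
Let $\eta,\mu\geq0$, let $0\leq\rho<1$, and let $\F$ be a finite set of graphs. Then \textsc{Weighted $\F$-Hitting} on $\G(\eta,\mu,\rho)$ can be solved deterministically in $2^{\tO(k^\rho)}+k^{O(1)}\cdot n+O(m)$ time.
\end{theorem}

\begin{theorem}\label{thm-induced}
If in addition $\mu+\rho<1$, then the same bound holds for \textsc{Weighted Induced $\F$-Hitting} on $\G(\eta,\mu,\rho)$.
\end{theorem}

Minor-free graphs have $\mu=0$ and $\rho=1/2$~\cite{AST}. Intersection graphs of convex fat objects in $\mathbb{R}^d$, $d\geq2$, have $\mu=1$ and $\rho=1-1/d$~\cite{BBKMZ}. Pseudo-disk graphs have $O(\omega n)$ edges~\cite{KLPS,CS} and, being string graphs, have separators of size $O(\sqrt{m})$~\cite{Lee,DRSW}. So they have $\mu=\rho=1/2$. This gives the following corollary, which needs no geometric representation of the input.

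\begin{corollary}
For every finite $\F$, \textsc{Weighted $\F$-Hitting} can be solved in $2^{\tO(\sqrt{k})}+k^{O(1)}\cdot n+O(m)$ time on $H$-minor-free graphs, disk graphs, and pseudo-disk graphs. On intersection graphs of convex fat objects in $\mathbb{R}^d$, the same holds with $k^{1-1/d}$ in place of $\sqrt{k}$.
\end{corollary}

Both theorems are best possible under the \emph{Weak ETH}. We use it in the following form: there is no $c<1$ such that 3-SAT can be solved in $2^{O(s^c)}$ time, where $s$ is the number of variables plus clauses. The announced refutations of the ETH do not affect this hypothesis; see~\cite{SH}.

\begin{theorem}\label{thm-lower}
Assume the Weak ETH, and let $0\leq\rho<1$.
\begin{itemize}
\item[(a)] For $0<c<\rho$, \textsc{Vertex Cover} on $\G(2,0,\rho)$ has no $2^{O(k^c)}n^{O(1)}$-time algorithm.
\item[(b)] There is a six-vertex graph $F$ such that, whenever $\mu+\rho\geq1$ and $c<1$, unweighted \textsc{Induced $\{F\}$-Hitting} on $\G(1,\mu,\rho)$ has no $2^{O(k^c)}n^{O(1)}$-time algorithm.
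\end{itemize}
\end{theorem}

These bounds determine the power of $k$. They do not determine the polylogarithmic factor, and our algorithm does not supersede the $2^{O(\sqrt{k})}$ bounds known for particular problems.

\subsection{Our framework and building blocks}

The algorithm has three steps.
\begin{enumerate}
\item Shrink the graph to $k^{O(1)}$ vertices.
\item Encode the problem as a system of local rules on vertex labels, in which a solution gives all but $\tO(k)$ vertices a default label.
\item Solve the system by recursing on separators that contain only $\tO(k^\rho)$ vertices with non-default labels. The separators themselves may be much larger.
\end{enumerate}

Steps 2 and 3 both rest on one structural theorem. An \emph{$\ell$-layout} of $G$ assigns to each vertex $v$ a nonempty interval $I(v)\subseteq[\ell]=\{1,\dots,\ell\}$ of consecutive integers, so that adjacent vertices receive intersecting intervals. A vertex is \emph{short} if $|I(v)|\leq3$ and \emph{long} otherwise. Let $D_r$ be the set of long vertices $v$ with $r\in I(v)$. For $W\subseteq V(G)$, the layout is \emph{$W$-balanced} if, for every $r\in[\ell]$, at most $\frac78|W|$ vertices of $W$ have their interval entirely to the left of $r$, and at most $\frac78|W|$ have it entirely to the right. We write $\alpha(Y)$ for the independence number of $G[Y]$.

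\begin{theorem}\label{thm-layout}
Let $0\leq\rho<1$ and $N\geq4$. Given $G\in\G(\eta,\mu,\rho)$ with at most $N$ vertices, $W\subseteq V(G)$, and $\ell\in[N]$, one can compute in $2^{\log^{O(1)}N}$ time a $W$-balanced $\ell$-layout of $G$ with
\[
\sum_{r=1}^{\ell}\alpha(D_r)\leq \ell^{1/(1-\rho)}\cdot\log^{O(1)}N .
\]
\end{theorem}

\paragraph{Organization.}
Section~\ref{sec-overview} explains the ideas and their origins, and Section~\ref{sec-pre} collects standard facts. Section~\ref{sec-layout} proves Theorem~\ref{thm-layout}. Section~\ref{sec-rules} builds the system of rules. Section~\ref{sec-alg} proves Theorems~\ref{thm-main} and~\ref{thm-induced}, Section~\ref{sec-lower} proves Theorem~\ref{thm-lower}, and Section~\ref{sec-conclusion} lists open problems.

\section{Overview of our techniques}\label{sec-overview}

\paragraph{How to find the separators.}
A layout is a sequence of $\ell$ balanced separators, one for each $r$. Let $P$ be an unknown set of $\tO(k)$ vertices with bounded clique number. Then $P$ has $\tO(k+\ell^{1/(1-\rho)})$ incidences with these separators. For $\ell\approx k^{1-\rho}$, one of them therefore contains only $\tO(k^\rho)$ vertices of $P$.

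To construct the layout, we try to route $h$ units of flow along paths with $\tO(\ell)$ vertices, while keeping the load on every clique small. If this succeeds, sampling gives an induced subgraph with $\tO(h\ell)$ vertices, polylogarithmic clique number, and treewidth nearly $h$. This is impossible when $h$ is somewhat larger than $\ell^{\rho/(1-\rho)}$, whatever the value of $\mu$. So the routing fails, and the vertex lengths at the moment of failure give the layout.

Separators that meet an unknown pattern sparsely were developed for minor-free graphs by Marx, Pilipczuk, and Pilipczuk~\cite{MPP}. Dvo\v{r}\'ak~\cite{Dvo} studied the related notion of cheap separators with few outliers in classes of polynomial expansion. The idea of covering cliques by containers, and then sampling paths from a fractional packing to get large treewidth and small clique number, is due to Chudnovsky, E~S, and Lokshtanov~\cite{CEL}. Munaro~\cite{Mun} used sampled expanders to show that the classes considered here are the hereditary classes with separators of strongly sublinear independence number. We combine these ideas with a bound on the lengths of the paths, which is what preserves the exponent $\rho$. Multiplicative weights~\cite{GK} and ball growing~\cite{LR} are used in the usual way.

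\paragraph{How to make the problem local.}
With $\ell=O(\log N)$, layouts give a few elimination forests whose root-to-leaf paths have polylogarithmic independence number. This is an analogue of the low-treedepth colorings of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO}. A solution leaves only polylogarithmically many vertices on each such path. Hence each surviving vertex needs to record information about only a few partial copies of the patterns. We record how this information \emph{differs} from that for a fixed approximate solution. Only $\tO(k)$ vertices have anything to record, and they form the set $P$ above.

\section{Preliminaries}\label{sec-pre}

\paragraph{Basic notations.}
Logarithms are binary unless a base is shown, and $\Gamma(v)$ is the open neighborhood of $v$. We assume that $\F$ and its members are nonempty, and put $\gamma=\max_{F\in\F}|V(F)|$. From now on, $N$ is an upper bound on $k$ and on the number of vertices of the graph under consideration, and is at least a sufficiently large constant. The notation $\tO$ hides factors $\log^{O(1)}N$, and \emph{quasi-polynomial} means $2^{\tO(1)}$. In the final algorithm $N=k^{O(1)}$.

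We treat two settings together: the \emph{ordinary} problem on $\G(\eta,\mu,\rho)$, and the \emph{induced} problem on $\G(\eta,0,\rho)$. A \emph{copy} is an injection $V(F)\to V(G)$, with $F\in\F$, that maps edges to edges. In the induced setting it must also map non-edges to non-edges. A map \emph{meets} or \emph{avoids} a set if its image does. A \emph{solution} is a vertex set, of any size, that meets all copies.

\paragraph{Separators and treewidth.}
Applying the separator condition recursively shows that every nonempty $H\in\G(\eta,\mu,\rho)$ satisfies
\begin{equation}\label{eq-tw}
\tw(H)+1\leq\eta\cdot\omega(H)^\mu\cdot|V(H)|^\rho\cdot(1+\log|V(H)|).
\end{equation}
A balanced separator of $K_{t,t}$ has at least $t$ vertices, while $\omega(K_{t,t})=2$. Hence there is a constant $t$ such that no graph in $\G(\eta,\mu,\rho)$ has an induced $K_{t,t}$.

Dvo\v{r}\'ak and Norin~\cite{DN} proved that $\G(\eta,0,\rho)$ has bounded expansion for $\rho<1$. In particular, its graphs have bounded degeneracy.

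\begin{fact}\label{fact-sparse}
There is a constant $\kappa$ such that $|Y|\leq\kappa\cdot\alpha(Y)$ for every solution $S$ and every $Y\subseteq V(G)\setminus S$.
\end{fact}
\begin{proof}
In the ordinary setting $\omega(G-S)<\gamma$, so $G-S\in\G(\eta\gamma^\mu,0,\rho)$. In the induced setting $G-S\in\G(\eta,0,\rho)$. In both cases $G-S$ has bounded degeneracy, and thus bounded chromatic number.
\end{proof}

We also use the existence of cubic expanders, in the following form (see~\cite{GM}).

\begin{fact}\label{fact-expander}
For every even $h\geq4$ there is a $3$-regular graph with $h$ vertices and treewidth $\Omega(h)$.
\end{fact}

\paragraph{Elimination forests.}
An \emph{elimination forest in $G$} is a rooted forest $T$ with $V(T)\subseteq V(G)$ such that every edge of $G[V(T)]$ joins a vertex to one of its ancestors. A vertex counts as its own ancestor and descendant unless we say ``proper''. Every nonempty subset of $V(T)$ that is connected in $G$ contains a vertex that is an ancestor of the whole subset.

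\section{Balanced layouts}\label{sec-layout}

Throughout this section, $G\in\G(\eta,\mu,\rho)$ has at most $N$ vertices.

\subsection{Containers for cliques}

The graph $G$ may have exponentially many maximal cliques, so we cover them by fewer sets. The next lemma is a version of the container theorem of~\cite{CEL}, with a short proof for our case.

\begin{lemma}\label{lem-containers}
In quasi-polynomial time one can compute a family $\K$ of $N^{O(\log N)}$ vertex sets such that $\alpha(K)=O(\log N)$ for all $K\in\K$, and every clique of $G$ is contained in a member of $\K$.
\end{lemma}
\begin{proof}
Let $G$ have no induced $K_{t,t}$. We recursively build a family $\K(U)$ for the cliques of $G[U]$, starting from $\K(\emptyset)=\{\emptyset\}$. For $U\neq\emptyset$, let $U'=\{v\in U:|U\setminus\Gamma(v)|\leq|U|/(2t)\}$.

Suppose $U'$ contains an independent set of size $t$, and let $B$ be the set of its common neighbors in $U$. Then $|B|\geq|U|/2$ and $\alpha(B)<t$. We put $\K(U)=\{B\cup K:K\in\K(U\setminus B)\}$.

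Otherwise $\alpha(U')<t$. We let $\K(U)$ consist of $U'$ and all sets $\{v\}\cup K$ with $v\in U\setminus U'$ and $K\in\K(U\cap\Gamma(v))$. This covers all cliques, because a clique either lies in $U'$ or contains such a vertex $v$.

Each recursive call shrinks $U$ by a factor of at most $1-1/(2t)$, so the depth is $O(\log N)$. Each level has at most $N$ branches and adds at most $t$ to the independence number.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-layout}}

If $|W|<8$, take $I(v)=[\ell]$ for $v\in W$ and $I(v)=\{1\}$ for the other vertices. So assume $|W|\geq8$. Let $\K$ be the family from Lemma~\ref{lem-containers}, and put
\[
a=\max_{K\in\K}\alpha(K),\qquad \Lambda=\log(e|\K|),\qquad R=\ell\lceil\log_{8/7}N\rceil.
\]
Both $a$ and $\Lambda$ are $\tO(1)$. Let $h$ be the smallest even integer that is at least $\ell^{\rho/(1-\rho)}\log^CN$, where $C$ is a sufficiently large constant.

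\paragraph{The routing procedure.}
We maintain numbers $q(K)$ for $K\in\K$, initially all equal to $1$, and perform at most $h$ rounds. At the start of round $i$, let $Q=\sum_Kq(K)$ and define
\[
y(K)=hR\cdot\frac{q(K)}{Q},\qquad y(v)=\sum_{K\ni v}y(K),\qquad \len(v)=1+\lfloor y(v)\rfloor .
\]
Give each edge $uv$ the length $\len(u)+\len(v)$, and let $\dist$ be the resulting distance. Look for a vertex $x_i$ that has at least $\frac34|W|$ vertices of $W$ within distance $R$. If there is none, the procedure \emph{stops}.

Otherwise, let $B_i=\{u\in W\setminus\{x_i\}:\dist(x_i,u)\leq R\}$. For each $u\in B_i$, fix a shortest path $P_{i,u}$ from $x_i$ to $u$. This path is induced. Since it has at least one edge, $\sum_{v\in P_{i,u}}\len(v)\leq R$. In particular it has at most $R$ vertices, and $\sum_{v\in P_{i,u}}y(v)\leq R$. For each $K\in\K$, put
\[
\load_i(K)=\frac{|\{u\in B_i:P_{i,u}\text{ meets }K\}|}{|W|}\in[0,1],
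\]
and multiply $q(K)$ by $1+\load_i(K)$. The whole procedure takes quasi-polynomial time.

\begin{lemma}\label{lem-stops}
The procedure stops in one of its $h$ rounds.
\end{lemma}
\begin{proof}
Suppose it completes all $h$ rounds. In round $i$ we have
\[
\sum_Ky(K)\,\load_i(K)\leq\frac1{|W|}\sum_{u\in B_i}\sum_{v\in P_{i,u}}y(v)\leq R,
\]
so $Q$ grows by a factor of at most $1+1/h$. At the end, therefore, $Q\leq e|\K|$. Since $1+z\geq2^z$ on $[0,1]$, we get $\sum_{i=1}^h\load_i(K)\leq\Lambda$ for all $K\in\K$.

Let $X$ be the graph on $[h]$ from Fact~\ref{fact-expander}. For every edge $ij$ of $X$ we have $|B_i\cap B_j|\geq|W|/2-2\geq|W|/4$. Independently for each edge $ij$, pick $u_{ij}\in B_i\cap B_j$ uniformly at random. Call $P_{i,u_{ij}}\cup P_{j,u_{ij}}$ the \emph{route} of $ij$. It meets a given $K$ with probability at most $4\load_i(K)+4\load_j(K)$. So the expected number of routes meeting $K$ is at most $12\Lambda$. By the Chernoff bound, this number exceeds $72\Lambda$ with probability at most $2^{-72\Lambda}<1/|\K|$. Fix a choice for which every $K\in\K$ meets at most $72\Lambda$ routes.

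Let $H$ be the subgraph of $G$ induced by the vertices of the routes. Then $|V(H)|\leq3hR$. A clique lies in a member of $\K$ and has at most two vertices on any induced path, so $\omega(H)\leq288\Lambda$. By~\eqref{eq-tw}, $\tw(H)+1=\tO((h\ell)^\rho)$.

For $i\in[h]$, let $Y_i$ be the union of the paths $P_{i,u_{ij}}$ over the three neighbors $j$ of $i$. Each $Y_i$ is connected, and $Y_i$ meets $Y_j$ whenever $ij\in E(X)$. Every vertex belongs to a member of $\K$, so it lies in at most $144\Lambda$ of the sets $Y_i$. In a tree decomposition of $H$, replace each bag by the set of indices $i$ such that $Y_i$ meets the bag. The result is a tree decomposition of $X$. Thus
\[
\Omega(h)\leq\tw(X)+1\leq144\Lambda\,(\tw(H)+1)=\tO((h\ell)^\rho).
\]
So $h^{1-\rho}=\tO(\ell^\rho)$, where the hidden factor does not depend on $C$. This is false when $C$ is large enough.
\end{proof}

From now on, $y$, $\len$, and $\dist$ refer to the round in which the procedure stops. Every ball of radius $R$ then contains fewer than $\frac34|W|$ vertices of $W$.

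\begin{lemma}\label{lem-far}
In polynomial time one can find $W_1,W_2\subseteq W$, each of size at least $|W|/8$, with $\dist(W_1,W_2)>\ell$.
\end{lemma}
\begin{proof}
Start with $U=W$, and repeat the following while $U\neq\emptyset$. Pick $x\in U$ and let $U_j=\{u\in U:\dist(x,u)\leq j\ell\}$. Take the least $j\geq0$ with $|U_{j+1}|\leq\frac87|U_j|$. Call $U_j$ a \emph{cluster}, and remove $U_{j+1}$ from $U$.

We always have $j\leq\log_{8/7}N$, so each cluster has fewer than $\frac34|W|$ vertices. Distinct clusters are at distance more than $\ell$, and together the clusters have at least $\frac78|W|$ vertices. If some cluster has at least $|W|/8$ vertices, let it be $W_1$. Otherwise, let $W_1$ be a union of clusters of total size between $|W|/8$ and $|W|/4$. In both cases, let $W_2$ be the union of the remaining clusters.
\end{proof}

\paragraph{The layout.}
Define
\[
f(v)=\min\{\ell,\,1+\dist(W_1,v)\},\qquad I(v)=\{r\in[\ell]:|r-f(v)|\leq\len(v)\}.
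\]
For every edge $uv$ we have $|f(u)-f(v)|\leq\len(u)+\len(v)$, so $I(u)$ meets $I(v)$. The intervals of $W_1$ contain $1$ and those of $W_2$ contain $\ell$. Hence this is a $W$-balanced $\ell$-layout.

It remains to bound $\sum_r\alpha(D_r)$. Every long vertex satisfies $2\leq\len(v)\leq1+hR$. So the long vertices are covered by $O(\log N)$ sets $L_s=\{v:s\leq\len(v)<2s\}$, where $s\in\{2,4,8,\dots\}$. Fix $s$. Each $v\in L_s$ has $y(v)\geq s/2$ and $|I(v)|\leq4s$. For an independent set $Y\subseteq D_r\cap L_s$,
\[
\frac s2|Y|\leq\sum_{v\in Y}y(v)=\sum_Ky(K)\,|K\cap Y|\leq a\sum_{K:\,K\cap D_r\cap L_s\neq\emptyset}y(K).
\]
Now fix $K$. A maximal independent subset of $K\cap L_s$ has at most $a$ vertices, and the interval of every vertex of $K\cap L_s$ meets the interval of one of them. Thus $K\cap D_r\cap L_s\neq\emptyset$ for at most $12sa$ values of $r$. Summing over $r$ gives
\[
\sum_r\alpha(D_r\cap L_s)\leq\frac{2a}{s}\cdot12sa\cdot\sum_Ky(K)=24a^2hR.
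\]
Summing over $s$, we obtain $\sum_r\alpha(D_r)=\tO(h\ell)=\tO(\ell^{1/(1-\rho)})$. This proves Theorem~\ref{thm-layout}.\qed

\subsection{Covering by elimination forests}

\begin{lemma}\label{lem-forests}
In quasi-polynomial time one can compute a family $\mathcal{T}$ of $O(\log N)$ elimination forests in $G$ with the following properties.
\begin{itemize}
\item[(a)] The vertex set of every root-to-leaf path has independence number $\tO(1)$ in $G$.
\item[(b)] Every set of at most $\gamma$ vertices is contained in $V(T)$ for some $T\in\mathcal{T}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathcal{U}$ be the family of nonempty sets of size at most $\gamma$ that are not yet covered. It suffices to build one forest that satisfies (a) and covers at least half of $\mathcal{U}$. Let the \emph{cost} of a vertex be the number of members of $\mathcal{U}$ containing it. The total cost is at most $\gamma|\mathcal{U}|$. Put $d=1+\lceil\log_{8/7}N\rceil$ and $\ell=6\gamma d$.

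We recursively build a forest for a set $W$, starting with $W=V(G)$. The forest for $\emptyset$ is empty. For $W\neq\emptyset$, compute a $W$-balanced $\ell$-layout by Theorem~\ref{thm-layout}. Choose $r$ so that the short vertices $v\in W$ with $r\in I(v)$ carry at most a $3/\ell$ fraction of the cost of $W$, and discard these vertices. Recurse on the vertices of $W$ to the left of $r$, and on those to the right of $r$. There is no edge between these two sets. Arrange $W\cap D_r$ in a path, and hang the two forests below its last vertex. If $W\cap D_r$ is empty, just take their union.

The result is an elimination forest, and the recursion has at most $d$ levels of nonempty sets. A root-to-leaf path is covered by at most $d$ sets $D_r$, each with independence number $\tO(1)$. This gives (a). The sets $W$ on one level are disjoint, so the discarded vertices have total cost at most $(3d/\ell)\cdot\gamma|\mathcal{U}|=|\mathcal{U}|/2$. Hence at least half of the members of $\mathcal{U}$ avoid them.
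\end{proof}

\section{Encoding by local rules}\label{sec-rules}

Fix the family $\mathcal{T}$ of Lemma~\ref{lem-forests}.

\subsection{Templates}

A \emph{template} consists of a graph $F$ with at most $\gamma$ vertices, a forest $T\in\mathcal{T}$, and pairwise disjoint sets $V_a\subseteq V(T)$ for $a\in V(F)$. It is \emph{connected} if $F$ is connected. A \emph{match} is a map $\psi:V(F)\to V(G)$ that sends edges to edges and satisfies $\psi(a)\in V_a$ for all $a$. A vertex set is \emph{feasible} for a list of templates if it meets every match of every template in the list.

The following reduction uses color-coding~\cite{AYZ} and, in the induced setting, random separation~\cite{CCC}.

\begin{lemma}\label{lem-templates}
In quasi-polynomial time one can compute $2^{\tO(1)}$ lists, each of $O(\log^2N)$ connected templates, such that a vertex set is a solution if and only if it is feasible for at least one of the lists.
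\end{lemma}
\begin{proof}
In the induced setting, orient $G$ with bounded out-degree, which is possible by bounded degeneracy. Fix $F\in\F$. We consider colorings $V(G)\to V(F)\cup\{0\}$, where $0$ is a new color. A coloring \emph{suits} a copy $\psi$ of $F$ if it gives $\psi(a)$ the color $a$ for all $a$. In the induced setting we also require color $0$ on all out-neighbors of the image of $\psi$ that lie outside this image.

These conditions prescribe the colors of $O(1)$ vertices. So a random coloring suits a given copy with probability $\Omega(1)$. By the method of conditional expectations, we can find in polynomial time a coloring that suits a constant fraction of any given set of copies. There are at most $N^\gamma$ copies, so $O(\log N)$ colorings are enough to suit them all.

For each of these colorings and each $T\in\mathcal{T}$, form the template in which $V_a$ is the set of vertices of $T$ with color $a$. In the induced setting, remove from $V_a$ every vertex that has an out-neighbor of some color $b\in V(F)\setminus\{a\}$ with $ab\notin E(F)$. Every match is then a copy. Indeed, it is injective because the sets $V_a$ are disjoint, and in the induced setting the tail of any unwanted edge has been removed. Conversely, every copy is a match of the template given by a coloring that suits it and a forest that contains it.

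Doing this for all $F\in\F$ gives a list of $O(\log^2N)$ templates whose feasible sets are exactly the solutions. Finally, a match of a template is an arbitrary combination of matches of its restrictions to the components of $F$. So a set meets all matches of the template if and only if it meets all matches of one of these restrictions. We output one list for each way of choosing a component in every template.
\end{proof}

For the rest of this section, fix one such list. Also fix a solution $A$ with $|A|\leq\gamma k$, which need not be feasible for this list.

\subsection{Gates and rules}

Consider a template $(F,T,(V_a)_a)$ of the list. For $C\subseteq V(F)$, let $\partial C$ be the set of vertices of $F$ outside $C$ that have a neighbor in $C$. Suppose $C$ is nonempty, $F[C]$ is connected, and $\varphi$ maps each $b\in\partial C$ to a vertex of $V_b$. A \emph{realization} of $(C,\varphi)$ is a map $\psi:C\to V(G)$ such that
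\begin{itemize}
\item $\psi(a)\in V_a$ for all $a\in C$;
\item $\varphi\cup\psi$ sends every edge of $F$ with an endpoint in $C$ to an edge of $G$;
\item $\varphi(b)$ is a proper ancestor of $\psi(a)$ in $T$ for all $b\in\partial C$ and $a\in C$.
\end{itemize}
A \emph{gate} is a pair $g=(C,\varphi)$ that has a realization. Gates of different templates are regarded as distinct. The \emph{boundary} of $g$ is the image of $\varphi$.

A gate with $C=V(F)$ is a \emph{root gate}, and its realizations are the matches of the template. Every other gate has a nonempty boundary, because $F$ is connected. This boundary lies on a root-to-leaf path of $T$, and we call its deepest vertex the \emph{owner} of the gate.

Let $\psi$ be a realization of a gate $g=(C,\varphi)$. Its image is connected, so it contains a vertex $v=\psi(a)$ that is an ancestor of the whole image. Let $C_1,\dots,C_p$ be the vertex sets of the components of $F[C]-a$, where possibly $p=0$. We have $a\in\partial C_i\subseteq\partial C\cup\{a\}$. Let $\varphi_i$ be the restriction of $\varphi\cup\{a\mapsto v\}$ to $\partial C_i$. Then $g_i=(C_i,\varphi_i)$ is a gate with owner $v$, realized by $\psi|_{C_i}$. We call $(g;v;g_1,\dots,g_p)$ the \emph{rule} of $\psi$. Its \emph{scope} consists of $v$ and the boundary of $g$. There are $N^{O(1)}$ gates and rules, and they can be listed in polynomial time.

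\begin{fact}\label{fact-glue}
Let $(g;v;g_1,\dots,g_p)$ be a rule, with $v=\psi(a)$ as above. Any realizations $\psi_1,\dots,\psi_p$ of $g_1,\dots,g_p$, together with $a\mapsto v$, form a realization of $g$.
\end{fact}
\begin{proof}
The edges between $a$ and $\partial C$ are preserved because the rule comes from a realization of $g$. Every other edge with an endpoint in $C$ has an endpoint in some $C_i$, so it is preserved by $\varphi_i\cup\psi_i$. The boundary vertices of $g$ are proper ancestors of $v$, and $v$ is a proper ancestor of all vertices in the image of each $\psi_i$.
\end{proof}

The \emph{zone} $Z(u)$ of a vertex $u$ consists of $u$ and all vertices $v$ with the following property: for some $T\in\mathcal{T}$ containing $u$, there is a path in $G$ from $u$ to $v$ with at most $\gamma$ vertices, all of them descendants of $u$ in $T$. Such a path lies entirely in $Z(u)$, so $Z(u)$ is connected. For $Y\subseteq V(G)$, put
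\[
Y^\uparrow=\{u\in V(G):Z(u)\cap Y\neq\emptyset\}.
\]

\begin{lemma}\label{lem-zones}
(a) If $u$ is in the boundary of a gate, then the image of every realization of that gate lies in $Z(u)$. In particular, for a rule $(g;v;g_1,\dots,g_p)$, we have $v\in Z(u)$ for all $u$ in its scope.

(b) For every $Y\subseteq V(G)$, we have $\alpha(Y^\uparrow)=\tO(\alpha(Y))$.
\end{lemma}
\begin{proof}
For (a), note that $u$ and the image of the realization form a connected set of at most $\gamma$ descendants of $u$.

For (b), every vertex of $Y^\uparrow$ is an ancestor of a vertex of $Y$ in some $T\in\mathcal{T}$. Fix $T$. The vertices of $Y\cap V(T)$ with no proper descendant in $Y$ are pairwise incomparable in $T$, and hence independent in $G$. So at most $\alpha(Y)$ root-to-leaf paths cover all ancestors of $Y\cap V(T)$. Now apply Lemma~\ref{lem-forests}(a) and sum over $T$.
\end{proof}

\subsection{Labelings}

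A \emph{label} of a vertex $u$ consists of a bit, which says whether $u$ is \emph{deleted}, and a set of at most $p^*$ gates owned by $u$. The number $p^*=\tO(1)$ is fixed in the proof of Lemma~\ref{lem-complete}. Each vertex has quasi-polynomially many possible labels. The \emph{default label} of $u$ lists no gates, and it says that $u$ is deleted if and only if $u\in A$.

Under a labeling, a non-root gate is \emph{open} if exactly one of the following statements holds:
\begin{itemize}
\item the gate has a realization avoiding $A$;
\item the gate is listed in the label of its owner.
\end{itemize}
Root gates are never open. A labeling \emph{satisfies} a rule $(g;v;g_1,\dots,g_p)$ if the following implication holds:
\begin{center}
if no vertex of the scope is deleted and $g_1,\dots,g_p$ are all open, then $g$ is open.
\end{center}
This condition depends only on the labels in the scope.

\begin{lemma}\label{lem-sound}
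If a labeling satisfies all rules, then its set $S$ of deleted vertices is feasible.
\end{lemma}
\begin{proof}
We claim that a gate $g=(C,\varphi)$ is open whenever its boundary and one of its realizations avoid $S$. We use induction on $|C|$. The scope of the rule of that realization avoids $S$. The gates $g_1,\dots,g_p$ of this rule are open by induction, so $g$ is open. Since root gates are never open, no match avoids $S$.
\end{proof}

\begin{lemma}\label{lem-complete}
Let $S$ be feasible with $|S|\leq k$. There is a labeling $\lambda_S$ that satisfies all rules and deletes exactly $S$, whose set $P$ of vertices with non-default labels has the following properties:
\begin{itemize}
\item[(a)] $|Y|\leq2\kappa\cdot\alpha(Y)$ for all $Y\subseteq P$;
\item[(b)] $|P|=\tO(k)$.
\end{itemize}
\end{lemma}
\begin{proof}
Delete exactly the vertices of $S$. In the label of $u$, list those gates $g$ owned by $u$ whose boundary avoids $S$ and for which exactly one of the following holds: $g$ has a realization avoiding $A$; $g$ has a realization avoiding $S$.

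We first check that these lists are short. The set $S$ is a solution by Lemma~\ref{lem-templates}. By Fact~\ref{fact-sparse} and Lemma~\ref{lem-forests}(a), in each forest $u$ has only $\tO(1)$ ancestors outside $S$. A listed gate is determined by its template, its set $C$, and a choice of at most $\gamma$ such ancestors. So the number of listed gates is $\tO(1)$, with a bound that does not depend on $S$ or $u$. We take $p^*$ to be this bound.

By construction, a non-root gate whose boundary avoids $S$ is open if and only if it has a realization avoiding $S$. The same is true for root gates, because $S$ is feasible. Fact~\ref{fact-glue} now shows that all rules are satisfied.

A vertex of $S$ lists no gates, so every vertex of $S\cap A$ has its default label. Thus $P\subseteq(V(G)\setminus S)\cup(V(G)\setminus A)$. Applying Fact~\ref{fact-sparse} to both $S$ and $A$ gives (a).

For (b), we show that $P\subseteq(A\cup S)^\uparrow$. This is clear for the vertices of $P$ in $A\cup S$. Any other $u\in P$ lists some gate. That gate has a realization avoiding one of the sets $A,S$, and it has no realization avoiding the other. So this realization meets $A\cup S$, and $u\in(A\cup S)^\uparrow$ by Lemma~\ref{lem-zones}(a). By (a) and Lemma~\ref{lem-zones}(b),
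\[
|P|\leq2\kappa\cdot\alpha\big((A\cup S)^\uparrow\big)=\tO(|A\cup S|)=\tO(k).\qedhere
\]
\end{proof}

\section{Subgraph hitting algorithms}\label{sec-alg}

\subsection{Solving the system of rules}

Keep the list and the set $A$ from Section~\ref{sec-rules}, and put $\ell=\lceil k^{1-\rho}\rceil$. Given an $\ell$-layout $I$ of $G$, define
\[
J(u)=\bigcup_{v\in Z(u)}I(v).
\]
Since $Z(u)$ is connected and contains $u$, the set $J(u)$ is an interval containing $I(u)$. By Lemma~\ref{lem-zones}(a), the intervals $J(u)$ of the vertices in any one scope have a common point.

\begin{lemma}\label{lem-cut}
There is a number $b=\tO(k^\rho)$ with the following property. For every $\ell$-layout given by Theorem~\ref{thm-layout} and every set $P$ as in Lemma~\ref{lem-complete}, some $r\in[\ell]$ belongs to $J(u)$ for at most $b$ vertices $u\in P$.
\end{lemma}
\begin{proof}
Let $M(u)$ be the union of $I(u)$ and the intervals of the long vertices in $Z(u)$. Then
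\[
|M(u)|\leq3+|\{r:u\in D_r^\uparrow\}|.
\]
Consider $v\in Z(u)$ and a path from $u$ to $v$ in $Z(u)$ with at most $\gamma$ vertices. Let $v'$ be the last vertex of this path that is long or equal to $u$. All later vertices are short, and consecutive intervals along the path intersect. So every point of $I(v)$ is within distance $2\gamma$ of $I(v')\subseteq M(u)$. It follows that $|J(u)|\leq(4\gamma+1)|M(u)|$.

By Lemma~\ref{lem-complete}(a) and Lemma~\ref{lem-zones}(b), we have $|P\cap D_r^\uparrow|=\tO(\alpha(D_r))$. Therefore
\[
\sum_{u\in P}|J(u)|\leq(4\gamma+1)\Big(3|P|+\sum_{r=1}^{\ell}|P\cap D_r^\uparrow|\Big)=\tO\big(k+\ell^{1/(1-\rho)}\big)=\tO(k).
\]
Averaging over the $\ell$ values of $r$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem-solve}
In $2^{\tO(k^\rho)}$ time one can find a minimum-weight set among the feasible sets of size at most $k$, or decide that there is none.
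\end{lemma}
\begin{proof}
We describe a recursive procedure $\textsc{Solve}(W,\lambda)$. Here $W\subseteq V(G)$, and $\lambda$ labels a set of vertices outside $W$. This set includes every vertex outside $W$ that shares a scope with a vertex of $W$. For each $j\in\{0,\dots,k\}$, the procedure returns either nothing or a labeling of $W$ that deletes exactly $j$ vertices. Together with $\lambda$, a returned labeling satisfies every rule whose scope meets $W$.

If $W=\emptyset$, return the empty labeling for $j=0$. Otherwise, compute a $W$-balanced $\ell$-layout of the whole graph $G$ by Theorem~\ref{thm-layout}, and do the following for every $r\in[\ell]$.
\begin{enumerate}
\item Partition $W$ into $W_-,W_0,W_+$ according to whether $J(u)$ lies to the left of $r$, contains $r$, or lies to the right of $r$.
\item Enumerate the labelings $\lambda_0$ of $W_0$ with at most $b$ non-default labels. Keep those for which $\lambda\cup\lambda_0$ satisfies every rule whose scope meets $W_0$ and avoids $W_-\cup W_+$.
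\item For each remaining $\lambda_0$, call $\textsc{Solve}(W_-,\lambda\cup\lambda_0)$ and $\textsc{Solve}(W_+,\lambda\cup\lambda_0)$. Combine $\lambda_0$ with every pair of labelings returned by the two calls.
\end{enumerate}
For each $j$, return a combination that deletes exactly $j$ vertices and has the least deleted weight, if one was found.

No scope meets both $W_-$ and $W_+$. So the recursive calls satisfy the condition on $\lambda$, and every rule whose scope meets $W$ is checked in Step~2 or in one of the calls. By Lemma~\ref{lem-sound}, every labeling returned by $\textsc{Solve}(V(G),\emptyset)$ deletes a feasible set.

Let $S$ be feasible with $|S|\leq k$. We claim that if $\lambda$ agrees with $\lambda_S$, then the entry for $j=|S\cap W|$ exists and has weight at most $w(S\cap W)$. For the value $r$ given by Lemma~\ref{lem-cut}, the restriction of $\lambda_S$ to $W_0$ is enumerated and kept in Step~2. The claim follows by induction on $|W|$. Hence the lightest entry returned by $\textsc{Solve}(V(G),\emptyset)$ is optimal.

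Since $I(u)\subseteq J(u)$, both $W_-$ and $W_+$ have size at most $\frac78|W|$. So the recursion has depth $O(\log N)$. Each call enumerates $2^{\tO(b)}$ pairs $(r,\lambda_0)$ and spends quasi-polynomial time on each, apart from the recursive calls. The total time is $2^{\tO(k^\rho)}$.
\end{proof}

\subsection{Linear-time polynomial kernel}

\begin{lemma}\label{lem-kernel}
In both settings, one can compute in $k^{O(1)}\cdot n+O(m)$ time an induced subgraph $G'$ of $G$ with $k^{O(1)}$ vertices such that every solution of $G'$ of size at most $k$ is a solution of $G$.
\end{lemma}
\begin{proof}
For the ordinary problem this is~\cite[Theorem~1.2]{LPSXZ}. For the induced problem we use a similar sunflower argument. On a class of bounded expansion, for a fixed first-order formula with unary predicates, one can find a satisfying tuple or decide that none exists in linear time~\cite{DKT,KS}. So, given vertex sets $X$ and $Y$, we can search in $O(n)$ time for a copy whose image contains $X$ and avoids $Y$.

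We run the following procedure $\textsc{Mark}(X)$, starting with $X=\emptyset$. If $X$ is the image of a copy, mark $X$ and stop. Otherwise, greedily collect copies whose images contain $X$ and are pairwise disjoint outside $X$, until there are $k+1$ of them or no more can be added. Mark their vertices. If at most $k$ copies were collected, call $\textsc{Mark}(X\cup\{v\})$ for each of their vertices $v\notin X$. The recursion has depth at most $\gamma$ and degree at most $\gamma k$. Let $G'$ be the subgraph induced by the marked vertices. The bounds on size and time follow.

Let $S$ be a solution of $G'$ with $|S|\leq k$. We show, from the leaves of the recursion upwards, that for every call $\textsc{Mark}(X)$ the set $S$ meets all copies whose image contains $X$. If $X$ is the image of a copy, or if $k+1$ copies were collected, then $S$ meets $X$. Otherwise, by maximality, every copy containing $X$ contains $X\cup\{v\}$ for one of the recursive calls. Taking $X=\emptyset$ completes the proof.
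\end{proof}

\subsection{Proofs of Theorems~\ref{thm-main} and~\ref{thm-induced}}

Suppose first that $\mu+\rho<1$. A balanced separator of $K_s$ has at least $s/2$ vertices, so a clique of size $s$ in a graph of $\G(\eta,\mu,\rho)$ satisfies $s/2\leq\eta s^{\mu+\rho}$. Thus the clique number is bounded, and $\G(\eta,\mu,\rho)\subseteq\G(\eta',0,\rho)$ for a constant $\eta'$. So each theorem falls into one of our two settings.

Compute $G'$ by Lemma~\ref{lem-kernel}. Every solution of $G$ restricts to a solution of $G'$ of no larger size or weight. It therefore suffices to solve the problem on $G'$, and we may take $N=k^{O(1)}$.

Greedily find a maximal family of vertex-disjoint copies in $G'$. If it has more than $k$ members, there is no solution of size at most $k$. Otherwise its vertices form a solution $A$ with $|A|\leq\gamma k$. Compute the lists of Lemma~\ref{lem-templates}, apply Lemma~\ref{lem-solve} to each of them, and return the lightest set found, if any. By Lemma~\ref{lem-templates}, this set is optimal. Since $\log N=O(\log k)$, the work after kernelization takes $2^{\tO(k^\rho)}$ time.\qed

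\section{Lower bounds}\label{sec-lower}

We prove Theorem~\ref{thm-lower}. The textbook reduction turns a 3-SAT formula of size $s$ into a \textsc{Vertex Cover} instance $(H,k_0)$ with $k_0\leq M$, where $M=|V(H)|+|E(H)|=O(s)$.

\begin{proof}[Proof of Theorem~\ref{thm-lower}(a)]
Put $L=\lceil M^{(1-\rho)/\rho}\rceil$, and obtain $G$ by subdividing every edge of $H$ with $2L$ new vertices. Subdividing an edge twice raises the vertex cover number by exactly one. So $(G,k)$ with $k=k_0+L|E(H)|=O(M^{1/\rho})$ is an equivalent instance.

Consider an induced subgraph of $G$ with $x\geq1$ vertices. It contains at most $x/(2L)$ complete subdivided edges. The number of their endpoints is at most
\[
\min\{M,x/L\}\leq M^{1-\rho}(x/L)^\rho\leq x^\rho.
\]
Removing these endpoints leaves a forest. Removing at most one more vertex leaves components of size at most $x/2$. Hence $G\in\G(2,0,\rho)$. A $2^{O(k^c)}n^{O(1)}$-time algorithm with $c<\rho$ would solve 3-SAT in $2^{O(s^{c/\rho})}$ time.
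\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}(b)]
Let $F$ consist of two disjoint triangles joined by one edge. To build $G$, turn $V(H)$ into a clique. For each edge $e=uv$ of $H$, add a vertex $x_e$ adjacent to $u$ and $v$, and a new triangle $\Delta_e$ with exactly one vertex adjacent to $x_e$.

The graph $G$ is chordal. So every induced subgraph $G_0$ has a balanced separator that is a clique. Its size is at most $\omega(G_0)\leq\omega(G_0)^{1-\rho}|V(G_0)|^\rho$. Hence $G\in\G(1,\mu,\rho)$ whenever $\mu\geq1-\rho$.

Every triangle of $G$ other than the triangles $\Delta_e$ has at least two vertices in $V(H)$. Two disjoint triangles of this kind are joined by at least four edges. So every induced copy of $F$ uses some $\Delta_e$. Its other triangle must contain $x_e$, and is therefore $\{x_e,u,v\}$ with $e=uv$. Thus the induced copies of $F$ are exactly the sets $V(\Delta_e)\cup\{x_e,u,v\}$.

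Every vertex cover of $H$ meets all these sets. Conversely, in a set meeting all of them, we can replace each vertex of $V(\Delta_e)\cup\{x_e\}$ by an endpoint of $e$ and obtain a vertex cover. So $(G,k_0)$ is equivalent to $(H,k_0)$. A $2^{O(k^c)}n^{O(1)}$-time algorithm would solve 3-SAT in $2^{O(s^c)}$ time.
\end{proof}

\section{Conclusion and open problems}\label{sec-conclusion}

We showed that \textsc{Weighted $\F$-Hitting} on $\G(\eta,\mu,\rho)$ can be solved with the separator exponent $\rho$, for all $\F$ and $\mu$. Under the Weak ETH this exponent cannot be lowered, and the induced problem has a threshold at $\mu+\rho=1$.

Three questions remain. First, can the dependence on $k$ be reduced to $2^{O(k^\rho)}$ for $\rho>0$? Our proof loses logarithmic factors in several places, and their power depends on $\F$ and on the class. Second, the hard instances in Theorem~\ref{thm-lower}(b) are chordal, so the induced problem may still be tractable in $2^{\tO(\sqrt{k})}n^{O(1)}$ time on particular dense classes such as disk graphs. Third, we do not know whether the layouts of Theorem~\ref{thm-layout} can be computed in polynomial time.

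\end{document}
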